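\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}

\title{A spanning-tree proof of the realization theorem for trivial tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Blackwell, Kirby, Klug, Longo, and Ruppik showed that every bounding homomorphism from a punctured surface group onto a free group comes from a unique trivial tangle in a handlebody, and that a diagram can be found in polynomial time. Their proof draws too many curves and then merges them by band sums guided by Stallings folding. We give a short proof in which the surplus curves are simply erased: they are the edges of any spanning tree of the dual graph. The resulting algorithm runs in linear time.
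\end{abstract}

\maketitle

\section{Introduction}

We work throughout with smooth, orientable manifolds. This note concerns the problem of rebuilding a handlebody, and a trivial tangle inside it, from a homomorphism of groups. We first recall what happens when there is no tangle.

If a closed surface $\Sigma$ of genus $g$ bounds a handlebody, then $\pi_1(\Sigma)$ maps onto the fundamental group of the handlebody, which is free of rank $g$. By a theorem of Jaco \cite{Jac69}, every epimorphism onto such a group arises this way. Leininger and Reid \cite[Lem.~2.2]{LR02} sketched a short proof. They pull back points under a map from $\Sigma$ to a wedge of circles, build a compression body on the resulting curves, and use the intersection form to see that it is a handlebody. They then extend the map and appeal to the Hopf property of free groups. Their argument has been adapted to relative compression bodies by Castro, Joseph, and McFaddin \cite{CJM24} and refined by Hain \cite{Hai26}.

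Blackwell, Kirby, Klug, Longo, and Ruppik \cite[Thm.~2.10]{BKKLR} extended Jaco's theorem to trivial tangles and made it algorithmic. This realization theorem is the main technical result of their paper. Combined with known stabilization theorems, a step we do not revisit, it gives their algebraic descriptions of links in $3$-manifolds and knotted surfaces in $4$-manifolds. Its proof begins by drawing curves and arcs that record the cancellations in the surface relation. In general there are too many curves. Most of the work lies in merging them: Stallings folding \cite{Sta83} selects a sequence of band sums, and an induction with several orientation cases shows that the bands exist.

We prove the whole theorem (existence, uniqueness, and the algorithm; see Theorem~\ref{thm:main}) without modifying any curve. We take a spanning tree of the graph dual to the curves and arcs, and erase the curves in the tree. A telescoping product shows that the homomorphism factors through the free group on what remains, and a count of ranks shows that what remains is the desired diagram. No folds or bands occur, and the running time is linear. Even for the empty tangle the proof uses less than that of Leininger and Reid, as it needs no transversality theorem, intersection form, or extension of maps.

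The ingredients have precedents. Our first stage is a version of the first stage in \cite{BKKLR}, and such cancellation pictures are classical in the study of equations in free groups \cite{Cul81}. The closing appeal to the Hopf property is taken from \cite{LR02}, and uniqueness rests on Dehn's lemma, as it does in \cite{BKKLR}. Non-separating systems of hypersurfaces were related to free quotients by Jaco \cite{Jac72} and Cornea \cite{Cor89}. Marzantowicz and Michalak, who realize epimorphisms by tubing hypersurfaces together, remark that in a closed manifold Cornea's methods find a non-separating subsystem without tubing \cite[Rem.~2.9]{MM20}. Our contribution is the observation that a spanning tree selects a subsystem which keeps every arc and still determines the homomorphism, so that this one step yields both the tangle and the algorithm.

Section~\ref{sec:setup} contains the proof, which uses no result of \cite{BKKLR}. In Section~\ref{sec:examples} we work an example, and show that merging curves can force an exponentially larger diagram than erasing them.

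\section{Trivial tangles in handlebodies from words}\label{sec:setup}

Let $\Sigma$ be a closed surface of genus $g$ with a basepoint $\ast$ and a set $P=\{p_1,\dots,p_{2b}\}$ of marked points. We assume $g+b>0$, since otherwise the only object to consider is the $3$-ball with its empty diagram. Writing $p_i$ also for the standard loop around $p_i$, and $[x,y]=xyx^{-1}y^{-1}$, we have
\[
\pi_1(\Sigma-P,\ast)=\langle p_1,\dots,p_{2b},a_1,b_1,\dots,a_g,b_g \mid p_1\cdots p_{2b}=[a_1,b_1]\cdots[a_g,b_g]\rangle .
\]
Cutting $\Sigma$ along the $a_j$, the $b_j$, and the whiskers from $\ast$ to the marked points gives a polygon $Q$, which we draw as a round disk. Its $2b+4g$ sides spell
\[
p_1\cdots p_{2b}\,\bigl([a_1,b_1]\cdots[a_g,b_g]\bigr)^{-1}.
\]
To recover $\Sigma$, glue $a_j$ to $a_j^{-1}$ and $b_j$ to $b_j^{-1}$, and fold each side $p_i$ in half. Each of these identifications reverses the direction of $\partial Q$. The corners become $\ast$, and the midpoint of the side $p_i$ becomes the marked point $p_i$. We represent each generator by its side, where the loop $p_i$ makes a small detour into $Q$ to avoid the midpoint.

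We consider pairs $(H,T)$, where $H$ is a handlebody with boundary $\Sigma$ and $T$ is a \emph{trivial tangle} with boundary $P$, that is, a union of $b$ disjoint properly embedded arcs that are simultaneously isotopic into $\Sigma$. Two pairs are \emph{equivalent} if some diffeomorphism between them restricts to the identity on $\Sigma$.

A \emph{diagram} $\D$ consists of circles $C_1,\dots,C_g$ and arcs $S_1,\dots,S_b$, disjointly embedded in $\Sigma-\{\ast\}$, such that $P$ is the set of endpoints of the arcs and $\Sigma-\bigcup C_i$ is connected. (The last condition is equivalent to the homological independence of the $C_i$.) It determines a pair $(H_\D,T_\D)$ as follows. Attach $2$-handles to $\Sigma\times[0,1]$ along the $C_i\times\{1\}$, cap off the resulting sphere with a ball, and push the interiors of the $S_j$ from $\Sigma=\Sigma\times\{0\}$ into the collar. Each $C_i$ bounds a \emph{cut disk}, each $S_j$ cobounds a \emph{bridge disk} with its strand, and these $g+b$ disks are disjoint.

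Finally, let $\M$ be any finite family of disjoint circles and arcs in $\Sigma$, each with a coorientation (a preferred direction in which to cross it). Let $F(\M)$ be the free group with basis $\M$. A based loop $\gamma$ in $\Sigma-P$ transverse to $\M$ has a \emph{crossing word} $w_\M(\gamma)\in F(\M)$. This lists in order the members of $\M$ that $\gamma$ crosses, with exponent $+1$ for a crossing in the preferred direction and $-1$ otherwise.

\subsection{Bounding homomorphisms}

Let $F$ be the free group on $t_1,\dots,t_b,h_1,\dots,h_g$. The next two definitions come from \cite{BKKLR}.

\begin{definition}[Bounding homomorphism]\label{def:bounding}
An epimorphism $\phi\colon\pi_1(\Sigma-P,\ast)\to F$ is \emph{bounding} if there is a bijection $f\colon P\to\{t_1^{\pm1},\dots,t_b^{\pm1}\}$ such that $\phi(p_i)$ is conjugate to $f(p_i)$ for every $i$.
\end{definition}

In \cite{BKKLR} the $\phi(a_j)$ and $\phi(b_j)$ are also required to generate $F/\langle\!\langle t_1,\dots,t_b\rangle\!\rangle$. This is automatic, since $\phi$ is onto and every $\phi(p_i)$ dies in that quotient.

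\begin{definition}[Topological realization]
A pair $(H,T)$ \emph{realizes} $\phi$ if $\phi=\psi\circ\iota_*$ for some isomorphism $\psi\colon\pi_1(H-T,\ast)\to F$, where $\iota\colon\Sigma-P\to H-T$ is the inclusion.
\end{definition}

The \emph{exterior} of $T$ is the complement in $H$ of a thin open tubular neighborhood of $T$. It is a deformation retract of $H-T$.

\begin{lemma}[Reading a diagram]\label{lem:read}
For every cooriented diagram $\D$ there is an isomorphism $\theta\colon\pi_1(H_\D-T_\D,\ast)\to F(\D)$ such that $\theta(\iota_*[\gamma])=w_\D(\gamma)$ for all based loops $\gamma$ in $\Sigma-P$ transverse to $\D$.
\end{lemma}

\begin{proof}
Cutting $H_\D$ along the cut disks leaves a ball, and removing neighborhoods of the bridge disks only dents this ball. So the exterior of $T_\D$ is a ball with $g+b$ one-handles, whose cocores are the cut disks and the truncated bridge disks. Its fundamental group is free on these handles, and the class of a loop is the signed sequence of cocores it crosses. A loop in $\Sigma$ crosses the cocores exactly where it crosses $\D$.
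\end{proof}

For uniqueness we use three standard facts. The first is Dehn's lemma \cite{Pap57}: a simple closed curve in the boundary of a $3$-manifold that is null-homotopic in the manifold bounds a properly embedded disk. For several disjoint curves the disks can be made disjoint by surgery on innermost circles. The other two are that every embedded sphere in a handlebody bounds a ball (see \cite{Hem76}), and that every diffeomorphism of $S^2$ extends over $B^3$ \cite{Sma59}.

\begin{lemma}[Uniqueness]\label{lem:unique}
If $(H_\D,T_\D)$ realizes a bounding homomorphism $\phi$, then every realization $(H,T)$ of $\phi$ is equivalent to it.
\end{lemma}

\begin{proof}
We look for cut disks and bridge disks for $\D$ in $(H,T)$. Let $E$ be the exterior of $T$, so that $\pi_1(E)\cong F$, and let $B_j\subset\Sigma$ be a small disk neighborhood of $S_j$. The curves $C_i$ and $\partial B_j$ can be pushed off $\D$. By Lemma~\ref{lem:read} their conjugacy classes lie in $\ker\phi$, so they are null-homotopic in $E$.

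In any realization, the loops around the two ends of a strand are homologous up to sign. Hence a strand joins $p_i$ to $p_k$ exactly when $f(p_i)=f(p_k)^{-1}$, and so $T$ has a strand $T_j$ with the same endpoints as $S_j$. The tube around $T_j$ together with $B_j\cap E$ is a one-holed torus in $\partial E$. Its fundamental group is generated by a meridian $\mu_j$ of $T_j$ and a simple closed curve $\lambda_j$ that follows $S_j\cap E$ and returns along the tube. These commute in $\pi_1(E)$, since their commutator is represented by $\partial B_j$. But $\mu_j$ is conjugate in $F$ to a basis element or its inverse, so it generates its own centralizer. Thus $\lambda_j$ is a power of $\mu_j$ in $\pi_1(E)$, and after twisting $\lambda_j$ around the tube we may assume that it is null-homotopic.

By Dehn's lemma the $C_i$ and $\lambda_j$ bound disjoint disks in $E$. Extend the disk for $\lambda_j$ radially into the tube, so that its boundary becomes $S_j\cup T_j$. The identity of $\Sigma$ now extends to carry the cut disks and bridge disks of $H_\D$ to these disks, taking $T_\D$ to $T$, and then over a regular neighborhood of the union of $\Sigma$ and the disks. What is left of $H_\D$ is a ball. So what is left of $H$ is bounded by a sphere and is also a ball, and the diffeomorphism extends.
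\end{proof}

\subsection{Spanning trees}

We need one more fact, the \emph{Hopf property}: an epimorphism between free groups of the same finite rank is an isomorphism \cite[Ch.~I]{LS77}.

The input to the algorithm is a list of words for the $\phi(p_i)$, $\phi(a_j)$, and $\phi(b_j)$. Its \emph{size} $N$ is $g+b$ plus the total length of these words. We count an operation on one letter or pointer as one step, so a bound of $O(N)$ steps gives polynomial time on a Turing machine.

\begin{theorem}[Realization]\label{thm:main}
Every bounding homomorphism $\phi$ has a topological realization, which is unique up to equivalence. A diagram for it, made of at most $N$ disjoint chords of $Q$, can be constructed in $O(N)$ steps.
\end{theorem}

\begin{proof}
We draw a family of circles and arcs that spells out $\phi$, erase some of the circles, and count the rest.

\medskip
\textbf{First stage (Drawing):}
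Along each side of $Q$ write the reduced word for its image under $\phi$, marking one dot for each letter. The reduced word for $\phi(p_i)$ has the form $v\,f(p_i)\,v^{-1}$, and we put its middle letter at the midpoint of the side. Space the dots so that, apart from these $2b$ midpoints, every dot is glued to exactly one other dot, which carries the inverse letter.

By the surface relation, the word around $\partial Q$ is trivial in $F$. Reduce it to the empty word, and join two dots by a chord whenever their letters cancel. The chords are disjoint, because two letters cancel only after all the letters between them have canceled one another. In $\Sigma$ the chords fit together into a compact $1$-manifold that misses $\ast$ and has boundary $P$. Its set of components $\M$ therefore consists of $b$ arcs and some circles.

At each dot draw an arrow along $\partial Q$, pointing forward if the letter is a basis element and backward if it is an inverse. The arrows at the two ends of a chord point to the same side of it, and the arrows at glued dots agree. So each $c\in\M$ has a coorientation, as well as a label $\ell(c)\in\{t_1,\dots,t_b,h_1,\dots,h_g\}$ shared up to inversion by all its dots. Extend $\ell$ to a homomorphism $F(\M)\to F$. By construction,
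\begin{equation}\label{eq:spell}
\phi(x)=\ell(w_\M(x))\qquad\text{for each generator } x\in\{p_i,a_j,b_j\}.
\end{equation}

\medskip
\textbf{Second stage (Erasing):}
Call the components of the complement of $\M$ in $\Sigma$ \emph{regions}. Let $\Gamma$ be the graph with a vertex for each region and an edge for each $c\in\M$, directed from the region $c_-$ behind $c$ to the region $c_+$ in front of it. It is connected because $\Sigma-P$ is. Choose a spanning tree $Y$ of $\Gamma$, and let $\D$ consist of the members of $\M$ that are not edges of $Y$.

One can pass from one side of an arc to the other by walking around an endpoint. So each arc is a loop of $\Gamma$, and all $b$ arcs belong to $\D$. Moreover the complement of $\D$ is connected, since the erased circles join all the regions together.

For a region $R$, let $u_R\in F$ be the product of the labels $\ell(c)^{\pm1}$ along the path in $Y$ from the region containing $\ast$ to $R$, with exponent $-1$ for edges traversed backward. Define a homomorphism
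\[
\alpha\colon F(\D)\to F,\qquad \alpha(c)=u_{c_-}\,\ell(c)\,u_{c_+}^{-1}.
\]
For an edge $c$ of $Y$, the same expression $u_{c_-}\ell(c)u_{c_+}^{-1}$ equals $1$. Suppose that a generator $x$ visits the regions $R_0,R_1,\dots,R_m=R_0$, crossing $c_i\in\M$ with sign $\epsilon_i$ between $R_{i-1}$ and $R_i$. Since $u_{R_0}=1$, equation \eqref{eq:spell} gives
\begin{equation}\label{eq:factor}
\phi(x)=\prod_{i=1}^m\ell(c_i)^{\epsilon_i}
=\prod_{i=1}^m u_{R_{i-1}}\,\ell(c_i)^{\epsilon_i}\,u_{R_i}^{-1}
=\alpha(w_\D(x)).
\end{equation}

\medskip
\textbf{Third stage (Counting):}
Let $k$ be the number of circles in $\D$. Cutting $\Sigma$ along them and capping off gives a connected closed surface of Euler characteristic $2-2g+2k$, so $k\le g$. On the other hand $\phi$ is onto, so $\alpha$ is onto by \eqref{eq:factor}, and abelianizing gives $k+b\ge g+b$. Hence $k=g$. This means that $\D$ is a diagram and, by the Hopf property, that $\alpha$ is an isomorphism. By \eqref{eq:factor} and Lemma~\ref{lem:read} we have $\phi=(\alpha\circ\theta)\circ\iota_*$. Thus $(H_\D,T_\D)$ realizes $\phi$, and it is unique by Lemma~\ref{lem:unique}.

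It remains to count steps. Free reduction is a single scan with a stack, so $O(N)$ steps suffice to reduce the input and find the chords. There are at most $2N$ dots, hence at most $N$ chords. The dots and corners divide $\partial Q$ into $O(N)$ segments, and the chords divide $Q$ into pieces. Two segments lie in the same piece exactly when the stack has the same top dot, or is empty, as the scan passes each of them. The members of $\M$ are found by joining chords at glued dots, and the regions by joining pieces along glued segments. These two tasks and the choice of $Y$ are searches in graphs of size $O(N)$. The output is the list of chords belonging to $\D$; the map $\alpha$ need not be computed.
\end{proof}

\section{Examples and consequences}\label{sec:examples}

\subsection{A tangle in the solid torus}

The running example of \cite[Ex.~2.6]{BKKLR} has $g=1$ and $b=2$. Writing $h=h_1$, its word around $\partial Q$ is
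\[
\underbrace{t_2ht_1h^{-1}t_2^{-1}}_{p_1}\;
\underbrace{t_2}_{p_2}\;
\underbrace{ht_1^{-1}h^{-1}}_{p_3}\;
\underbrace{ht_2^{-1}h^{-1}}_{p_4}\;
\underbrace{h}_{b_1}\;
\underbrace{t_2h}_{a_1}\;
\underbrace{h^{-1}}_{b_1^{-1}}\;
\underbrace{h^{-1}t_2^{-1}}_{a_1^{-1}} .
\]
Number the letters from $1$ to $18$. Canceling from left to right gives nine chords, which form two arcs and two circles:
\begin{align*}
S_1&:\ (3,8), & C_1&:\ (10,17),\ (15,16),\ (12,13),\\
S_2&:\ (5,6),\ (1,18),\ (11,14), & C'&:\ (2,9),\ (4,7).
\end{align*}
The circle $C'$ surrounds $S_1$. There are two regions, and $C'$ is the only edge of $\Gamma$ between them. Erasing it leaves the diagram $\{C_1,S_1,S_2\}$, with $\alpha(C_1)=h$, $\alpha(S_1)=ht_1h^{-1}$, and $\alpha(S_2)=t_2$.

\subsection{Sizes of diagrams}

Call a cooriented diagram \emph{literal} for $\phi$ if $w_\D=\phi$ once the $C_i$ are renamed $h_i$ and the $S_j$ are renamed $t_j$. The realization theorem does not ask for this, and our diagrams are literal only up to an automorphism of $F$. The band sums of \cite{BKKLR} do produce literal diagrams, but this extra property can be expensive. The example below is built from an automorphism with a much longer inverse; compare \cite{LSV12}.

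\begin{proposition}[Literal diagrams can be large]
Let $b=0$ and $g\ge2$, and let $\phi$ be the bounding homomorphism of size $4g-2$ given by
\[
\phi(a_1)=h_1,\qquad \phi(a_i)=h_ih_{i-1}^{-2}\quad(i\ge2),\qquad \phi(b_i)=1\quad(i\ge1).
\]
Every literal diagram $\D$ for $\phi$ that is transverse to $b_1$ meets $b_1$ at least $2^{g-1}$ times.
\end{proposition}

\begin{proof}
Define $\chi\colon F\to\mathbb Z$ by $\chi(h_i)=2^{i-1}$. Then $\chi\circ\phi$ is $1$ on $a_1$ and $0$ on the other generators, so up to sign it is the algebraic intersection number with $b_1$. Since the complement of $\D$ is connected, there are closed curves that cross $C_g$ once and otherwise miss $\D$. Among those in general position, choose one, $\gamma$, with the fewest crossings with $b_1$. As $\D$ is literal, $\phi$ sends $\gamma$ to the conjugacy class of $h_g^{\pm1}$. So $\gamma$ crosses $b_1$ at least $2^{g-1}$ times.

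Suppose two of these crossings lie on the same component of $b_1-\bigcup C_i$. They divide $\gamma$ into two paths, one of which misses $\D$. Replace that path by one that runs alongside the component and crosses it at most once. This contradicts minimality. So $b_1-\bigcup C_i$ has at least $2^{g-1}\ge2$ components, and the claim follows.
\end{proof}

Thus, when the genus is part of the input, a polynomial-time algorithm for literal diagrams must describe its output implicitly, for instance by a list of band sums. Theorem~\ref{thm:main} lists every chord of its diagram.

\begin{question}
For fixed $g$ and $b$, does every bounding homomorphism have a literal diagram whose number of chords is polynomial in $N$? If so, what is the best exponent?
\end{question}

\end{document}
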